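\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Comment}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\Cf}{\mathsf{C}}
\newcommand{\Csum}{C_{\mathrm{sum}}}

\title{On the Sum-Rate Capacity of the Phase Fading Z-Interference Channel with a Relay: A Counterexample and a Short Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zahavi and Dabora stated that, under weak interference and good reception at the relay, independent Gaussian inputs attain the sum-rate capacity of the ergodic phase fading Z-interference channel with a relay. This theorem cannot be given a simpler proof at full strength, because it is false. We show that the stated sum-rate can be exceeded whenever all links are present and the condition on relay reception is strict. We then give a short proof of a corrected theorem under the original hypotheses. The stated sum-rate is within $\log_2(3/2)<0.585$ bits of capacity, and the gap vanishes quadratically with the power of the interference caused by the relay. The quadratic order is best possible, and the constant cannot be lowered below $1/4$ bit. The converse uses only Fano's inequality, data processing and the maximum entropy property of the Gaussian law. It also proves the second main theorem of Zahavi and Dabora, on generalized degrees-of-freedom, in full and over a larger range of parameters.
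\end{abstract}

\section{Introduction}
For the two-user Gaussian interference channel, treating interference as noise is known to be optimal when the cross links are weak enough. Etkin, Tse and Wang \cite{ETW} proved this for the generalized degrees-of-freedom (GDoF). Exact sum-rate optimality was then established in \cite{SKC,AV,MK}, by giving each receiver a genie signal that is useless when the inputs are Gaussian.

The situation changes when two transmitters address the same receiver. Chaaban and Sezgin \cite{CS} considered a multiple access channel interfering with a point-to-point link. They found that time division between the two multiple access users improves on simultaneous Gaussian signaling. The improvement is strict unless the two users have the same ratio of direct gain to cross gain \cite{GCDS}. Gains from small non-Gaussian perturbations of the inputs to interference channels were studied in \cite{AZ,Liu}.

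Zahavi and Dabora \cite{ZD} studied the ergodic phase fading Z-interference channel with a relay (Z-ICR) in the weak interference (WI) regime. Their main result, \cite[Thm.~1]{ZD}, asserts that the sum-rate capacity is achieved by independent Gaussian inputs, decode-and-forward (DF) at the relay, and treating interference as noise. Its converse involves six lemmas, the extremal inequality of \cite{LV}, an integral evaluated by computer algebra, and an optimization over covariance matrices. Their second result, \cite[Thm.~3]{ZD}, determines the GDoF by a separate converse. We know of no later proof or correction of either result.

\subsection*{Main Contributions}
In the Z-ICR the first source and the relay address the same receiver, and only the relay disturbs the other receiver. This is the asymmetry exploited in \cite{CS,GCDS}. The per-symbol power constraint of \cite{ZD} forbids a fixed time-division schedule with boosted powers, but it allows a schedule that is selected by the message. Our results are the following.
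\begin{itemize}
\item We show that \emph{Theorem 1 of \cite{ZD} is false}, within the model and the power constraint of that paper, and we locate the error in its proof. The failure persists for mutually independent i.i.d.\ inputs.
\item Under the hypotheses of \cite[Thm.~1]{ZD}, we bound the error of its formula by an explicit quantity, and show that this bound has the right order. One elementary entropy inequality (Lemma~\ref{lem:key}) replaces all the optimization arguments.
\item From the same upper bound we deduce \cite[Thm.~3]{ZD} under weaker hypotheses.
\end{itemize}
We do not determine the exact sum-rate capacity, except in degenerate cases.

Section~\ref{sec:model} recalls the model. Section~\ref{sec:finite} treats the sum-rate capacity, Section~\ref{sec:gdof} treats the GDoF, and Section~\ref{sec:concl} concludes. The appendix checks that the classical DF scheme meets the per-symbol power constraint.

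\section{Notation and System Model}
\label{sec:model}
Logarithms are to base $2$, and $\Cf(t)=\log(1+t)$. A \emph{standard} vector has i.i.d.\ $\CN(0,1)$ entries. Signals are written as vectors over the whole block, and products of vectors are entrywise. The Z-ICR is
\begin{align*}
Y_1&=H_{11}X_1+H_{21}X_2+H_{31}X_3+Z_1,\\
Y_2&=H_{22}X_2+H_{32}X_3+Z_2,\\
Y_3&=H_{13}X_1+Z_3.
\end{align*}
For $k=1,2$, the source Tx$_k$ sends $X_k$ and the destination Rx$_k$ observes $Y_k$. The relay sends $X_3$ and observes $Y_3$. The noises are standard, and $H_{lk,i}=\sqrt{\SNR_{lk}}\,e^{j\Theta_{lk,i}}$ with $\Theta_{lk,i}$ uniform on $[0,2\pi)$. All phases, noises and messages are mutually independent. Each node knows only the coefficients of its incoming links. We abbreviate
\[
a=\SNR_{11},\quad b=\SNR_{31},\quad c=\SNR_{21},\quad d=\SNR_{22},\quad g=\SNR_{32},\quad s=\SNR_{13}.
\]

\begin{definition}
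In a code of length $n$, $X_1$ and $X_2$ are deterministic functions of the respective uniform messages, and $X_{3,i}$ is a function of $(Y_{3,l},H_{13,l})_{l<i}$. The inputs satisfy
\begin{equation}
\label{eq:power}
\E|X_{k,i}|^2\le1,\qquad k=1,2,3,\quad i=1,\dots,n.
\end{equation}
The sum-rate capacity $\Csum$ is the supremum of $R_1+R_2$ over the rate pairs achievable with vanishing average probability of error.
\end{definition}

Let $H=(H_{11},H_{21},H_{31},H_{22},H_{32})$. The relay hears only Tx$_1$, so for every code $(X_1,X_3)$, $X_2$, $H$, $Z_1$ and $Z_2$ are mutually independent.

\section{Finite SNR Analysis: Bounds on the Sum-Rate Capacity in the WI Regime}
\label{sec:finite}

\subsection{Preliminaries}
We use the maximum entropy bound in the following form: if $U$ takes values in $\mathbb C^n$ and $\E\|U\|^2\le n\sigma^2$, then the entropy of $U$, with or without conditioning, is at most $n\log(\pi e\sigma^2)$.

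\begin{lemma}
\label{lem:key}
Let $X$ and $A$ be square integrable random vectors in $\mathbb C^n$ with $\E[A|X]=0$ and $\E\|A\|^2\le n\tau$. Let $W$ be standard and independent of $(X,A)$. Then
\[
h(X+A+W)\le h(X+W)+n\Cf(\tau).
\]
\end{lemma}

\begin{proof}
Put $Y=X+W$. Draw $X'$ from the conditional law of $X$ given $Y$, conditionally independently of $(X,A)$. Then $(X',Y)$ has the law of $(X,Y)$, so $\E\|Y-X'\|^2=n$. Moreover $\E[A|X,Y,X']=\E[A|X]=0$, so $\E\|Y-X'+A\|^2\le n(1+\tau)$. Since $X'-Y-(Y+A)$ is a Markov chain,
\begin{align*}
h(Y+A)&=I(X';Y+A)+h(Y-X'+A\,|\,X')\\
&\le I(X';Y)+n\log\big(\pi e(1+\tau)\big).
\end{align*}
Finally, $I(X';Y)=I(X;Y)=h(Y)-n\log(\pi e)$.
\end{proof}

For $A$ independent of $X$, the lemma follows from the known submodularity of the entropy of sums, and conditionally independent copies are a familiar tool in that subject \cite{KM}. Related estimates for dependent perturbations appear in \cite{PW}. We need the dependent case because the relay signal depends on the source signal.

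The next lemma is the DF bound of Cover and El Gamal \cite{CEG}, applied to blocks of $L$ channel uses with interference treated as noise.

\begin{lemma}
\label{lem:df}
Let $X_1,X_2,X_3$ be random vectors in $\mathbb C^L$ whose entries have second moments at most $1$, with $X_2$ independent of $(X_1,X_3)$. Pass them through $L$ uses of the channel, with fading and noise independent of all three. Then all nonnegative pairs satisfying
\[
LR_1\le\min\big\{I(X_1;Y_3|X_3,H_{13}),\ I(X_1,X_3;Y_1|H)\big\},\qquad LR_2\le I(X_2;Y_2|H)
\]
lie in the closure of the set of pairs achievable under \eqref{eq:power}.
\end{lemma}

\begin{proof}
See the appendix.
\end{proof}

\subsection{Sum-Rate Capacity in the WI Regime}
Theorem 1 of \cite{ZD} has two hypotheses. The first is good reception at the relay:
\begin{equation}
\label{eq:relay}
\frac{a+b}{1+c}\le s.
\end{equation}
The second is weak interference: for some $\beta_1,\beta_2\in[0,1]$,
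\begin{equation}
\label{eq:WI}
g(1+c)^2\le\beta_1\big(b(1-\beta_2)-2ag\big),\qquad c(1+g)^2\le\beta_2\,d\,(1-\beta_1).
\end{equation}
Its conclusion is that $\Csum$ equals
\[
R_0=\Cf\Big(\frac{a+b}{1+c}\Big)+\Cf\Big(\frac{d}{1+g}\Big).
\]
To state the correction, define the nondecreasing function
\[
\Delta(t)=\log\frac{(1+at)(1+bt)}{1+(a+b)t}=\Cf\Big(\frac{ab\,t^2}{1+(a+b)t}\Big),\qquad t\ge0.
\]

\begin{theorem}
\label{thm:main}
Assume \eqref{eq:relay} and \eqref{eq:WI}. Let $\kappa=g/\big(b(1-\beta_2)\big)$ if $g>0$, and $\kappa=0$ if $g=0$.
\begin{enumerate}
\item[(i)] Mutually independent $\CN(0,1)$ inputs achieve $R_0$, and
\[
R_0\le\Csum\le R_0+\Delta(\kappa)<R_0+\log\tfrac32 .
\]
\item[(ii)] If $adg=0$, then $\Csum=R_0$.
\item[(iii)] If $adg>0$ and \eqref{eq:relay} is strict, then $\Csum>R_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
\label{rem:kappa}
If $g>0$, then \eqref{eq:WI} forces $b(1-\beta_2)>2ag$. Thus $b>0$, the number $\kappa$ is well defined, and $a\kappa<\frac12$. This gives $\Delta(\kappa)\le\Cf(a\kappa)<\log\frac32$.
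\end{remark}

The proof has three steps. Step 1 gives an upper bound with free parameters. Step 2 gives rates achievable when Tx$_1$ and the relay vary their powers jointly. Step 3 chooses the parameters in both.

\subsection{Step 1: A Genie-Aided Upper Bound}

\begin{theorem}
\label{thm:ub}
Let $x,y\in[0,1)$ and $u,v\ge0$ satisfy
\begin{equation}
\label{eq:match}
ub(1-y)=g,\qquad vd(1-x)=c.
\end{equation}
Then
\begin{equation}
\label{eq:ub}
\Csum\le\Cf(ua)+\log\frac{\sigma_1^2}{1-x}+\log\frac{\sigma_2^2}{1-y},
\end{equation}
where
\[
\sigma_1^2=1+c-x+\frac{(a+b)(1-\sqrt{ux})^2}{1+u(a+b)},\qquad
\sigma_2^2=1+g-y+\frac{d(1-\sqrt{vy})^2}{1+vd}.
\]
\end{theorem}

The genie signals below are those of \cite{ZD}, rescaled. Matching their noise levels as in \eqref{eq:match} follows the proof of \cite[Thm.~2]{SKC}.

\begin{proof}
Let $T_1=H_{11}X_1+H_{31}X_3$ and $T_2=H_{22}X_2$. By Fano's inequality and data processing, an achievable pair satisfies
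\begin{equation}
\label{eq:fano}
n(R_1+R_2)\le I(T_1;Y_1|H)+I(T_2;Y_2|H)+o(n).
\end{equation}
Using standard vectors $W_1,W_2,V_1,V_2$, independent of each other, of the inputs and of $H$, write the noises and define the genie signals as
\begin{align*}
Z_1&=\sqrt x\,W_1+\sqrt{1-x}\,V_1,& S_1&=\sqrt u\,T_1+W_1,\\
Z_2&=\sqrt y\,W_2+\sqrt{1-y}\,V_2,& S_2&=\sqrt v\,T_2+W_2.
\end{align*}
For $k=1,2$,
\begin{equation}
\label{eq:chain}
I(T_k;Y_k|H)\le I(T_k;Y_k,S_k|H)=h(S_k|H)-h(Y_k|T_k,W_k,H)+h(Y_k|S_k,H)-h(W_k).
\end{equation}

Consider the first two terms on the right. Let $F_l(t)=h(\sqrt t\,X_l+W)$, with $W$ standard and independent of $X_l$. Rotating away the known phases and using \eqref{eq:match}, we get
\begin{subequations}
\label{eq:four}
\begin{align}
h(Y_1|T_1,W_1,H)&=h(H_{21}X_2+\sqrt{1-x}\,V_1|H)=F_2(vd)+n\log(1-x),\\
h(Y_2|T_2,W_2,H)&=h(H_{32}X_3+\sqrt{1-y}\,V_2|H)=F_3(ub)+n\log(1-y),\\
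h(S_2|H)&=F_2(vd),\\
h(S_1|H)&\le F_3(ub)+n\Cf(ua).\label{eq:uselemma}
\end{align}
\end{subequations}
For \eqref{eq:uselemma}, multiply $S_1$ by $e^{-j\Theta_{31}}$, drop the conditioning, and apply Lemma~\ref{lem:key} with $X=\sqrt{ub}\,X_3$ and $A=\sqrt{ua}\,e^{j(\Theta_{11}-\Theta_{31})}X_1$. Here $\E[A|X]=0$ because $\Theta_{11}$ is uniform and independent of $(X_1,X_3,\Theta_{31})$.

Now consider the last two terms. The random phases make the signals arriving over different links orthogonal. So for every real $\mu$,
\[
\tfrac1n\E\|Y_1-\mu S_1\|^2\le(a+b)(1-\mu\sqrt u)^2+(\sqrt x-\mu)^2+c+1-x.
\]
The minimum of the right side over $\mu$ is $\sigma_1^2$. The same computation for Rx$_2$ gives $\sigma_2^2$. By the maximum entropy bound,
\begin{equation}
\label{eq:mse}
h(Y_k|S_k,H)-h(W_k)\le n\log\sigma_k^2,\qquad k=1,2.
\end{equation}
Insert \eqref{eq:four} and \eqref{eq:mse} into \eqref{eq:chain} and sum over $k$. The terms $F_2(vd)$ and $F_3(ub)$ cancel, and \eqref{eq:fano} gives \eqref{eq:ub}.
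\end{proof}

\subsection{Step 2: An Achievable Rate Region with Random Powers}

\begin{proposition}
\label{prop:ach}
Let $Q=(P_1,P_3)$ be a random pair of nonnegative numbers, taking finitely many values, with $\E P_1\le1$ and $\E P_3\le1$. Then $\Csum\ge R_1+R_2$, where
\begin{equation}
\label{eq:ach}
R_1=\min\Big\{\E\,\Cf(sP_1),\ \E\,\Cf\Big(\frac{aP_1+bP_3}{1+c}\Big)\Big\},\qquad
R_2=\E\,\Cf\Big(\frac{d}{1+gP_3}\Big).
\end{equation}
\end{proposition}

\begin{proof}
In Lemma~\ref{lem:df} take $X_1=\sqrt{P_1}\,G_1$, $X_2=G_2$ and $X_3=\sqrt{P_3}\,G_3$, where $G_1,G_2,G_3\in\mathbb C^L$ are standard and independent of each other and of $Q$. Every entry has second moment at most $1$.

Conditioning on $Q$ cannot increase $I(X_1;Y_3|X_3,H_{13})$ or $I(X_1,X_3;Y_1|H)$, since it can only lower the output entropy and leaves the noise entropy unchanged. It increases $I(X_2;Y_2|H)$ by at most the entropy of $Q$, which does not depend on $L$. Given $Q$, the inputs are independent Gaussians, so the three conditioned quantities are $L$ times the three expectations in \eqref{eq:ach}. Divide by $L$ and let $L\to\infty$.
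\end{proof}

\subsection{Step 3: Proof of Theorem \ref{thm:main}}

\emph{The lower bounds.} Take $P_1=P_3=1$ in Proposition~\ref{prop:ach}. By \eqref{eq:relay}, this gives $\Csum\ge R_0$. Under the hypotheses of (iii), take instead
\begin{equation}
\label{eq:counter}
(P_1,P_3)=(1+\xi\epsilon b,\ 1-\xi\epsilon a),\qquad \xi\text{ uniform on }\{-1,1\},
\end{equation}
with $\epsilon>0$ so small that both powers are positive and $s(1-\epsilon b)\ge(a+b)/(1+c)$. Then $aP_1+bP_3=a+b$ always, so $R_1=\Cf\big(\frac{a+b}{1+c}\big)$ is unchanged. The function $t\mapsto\Cf\big(\frac d{1+gt}\big)$ has second derivative
\[
g^2\big[(1+gt)^{-2}-(1+d+gt)^{-2}\big]\log e>0,
\]
and $P_3$ is nonconstant with mean $1$. By Jensen's inequality, $R_2>\Cf\big(\frac d{1+g}\big)$. This proves (iii).

\emph{The upper bound.} Among the points $(x,y)\in[0,\beta_1]\times[0,\beta_2]$ satisfying
\begin{equation}
\label{eq:xy}
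bx(1-y)\ge g(1+c)^2,\qquad dy(1-x)\ge c(1+g)^2,
\end{equation}
choose one that minimizes $x+y$. The set is compact, and it contains $(\beta_1,\beta_2)$ by \eqref{eq:WI}. If the first inequality were strict, we could decrease $x$ without violating the second, and likewise for $y$. Hence both are equalities. By minimality, $g=0$ implies $x=0$, and $c=0$ implies $y=0$. Set
\[
u=\frac{x}{(1+c)^2},\qquad v=\frac{y}{(1+g)^2}.
\]
Then \eqref{eq:match} holds, and $u\le\kappa$ because $y\le\beta_2$.

Suppose first that $x,y<1$. We have $\sqrt{ux}=x/(1+c)$ and $1+c-x=(1-x)(1+vd)$. Similarly, $\sqrt{vy}=y/(1+g)$ and $1+g-y=(1-y)(1+ub)$. Substitution gives
\[
\frac{\sigma_1^2}{1-x}=\Big(1+\frac{a+b}{1+c}\Big)\frac{1+vd}{1+u(a+b)},\qquad
\frac{\sigma_2^2}{1-y}=\Big(1+\frac{d}{1+g}\Big)\frac{1+ub}{1+vd}.
\]
Thus Theorem~\ref{thm:ub} reads $\Csum\le R_0+\Delta(u)\le R_0+\Delta(\kappa)$.

The two endpoint cases need no genie.
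\begin{itemize}
\item If $y=1$, then $g=0$, $x=0$ and $c=d$. Hence $h(Y_2|H)=h(Y_1|T_1,H)$, and the two mutual informations in \eqref{eq:fano} sum to $h(Y_1|H)-h(Z_2)\le n\Cf(a+b+c)=nR_0$.
\item If $x=1$, then $c=0$, $y=0$ and $g=b>0$, so \eqref{eq:WI} forces $a=0$. Hence $h(Y_1|H)=h(Y_2|T_2,H)$, and the sum is $h(Y_2|H)-h(Z_1)\le n\Cf(b+d)=nR_0$.
\end{itemize}
Together with Comment~\ref{rem:kappa}, this proves (i).

Finally, if $ag=0$ then $\Delta(\kappa)=0$. If $d=0$, then $c=0$ by \eqref{eq:WI}, and \eqref{eq:fano} gives $\Csum\le\Cf(a+b)=R_0$. This proves (ii). \hfill$\blacksquare$

\subsection{Comments}

\begin{remark}[A numerical counterexample]
Let $a=b=d=1$, $c=g=\frac1{10}$ and $s=4$. Then \eqref{eq:relay} holds. So does \eqref{eq:WI} with $\beta_1=\beta_2=\frac14$, where it reads $0.121\le0.1375$ and $0.121\le0.1875$. The value claimed in \cite{ZD} is $R_0=\log\frac{31}{11}+\log\frac{21}{11}$. With $Q$ uniform on $\{(2,0),(0,2)\}$, Proposition~\ref{prop:ach} gives
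\[
R_1=\min\Big\{\log3,\ \log\frac{31}{11}\Big\}=\log\frac{31}{11},\qquad
R_2=\frac12\log\frac{11}{3}>\log\frac{21}{11}.
\]
Here $\kappa=\frac2{15}$, and we obtain $\frac12\log\frac{1331}{1323}\le\Csum-R_0\le\log\frac{289}{285}$.
\end{remark}

\begin{remark}[The error in \cite{ZD}]
The proof of \cite[Thm.~2]{ZD} asserts that, for certain white Gaussian noises $N_1,N_2$, the difference
\[
h(H_{11}X_1+H_{31}X_3+N_1|H)-h(H_{32}X_3+N_2|H)
\]
is maximized by independent standard inputs. This fails already for $n=1$ when $a,b,g>0$. With the powers \eqref{eq:counter}, the first argument keeps its Gaussian law. The second keeps its variance but is no longer Gaussian, so its entropy drops.

The argument in \cite{ZD} applies Lemma~6 of that paper separately to each fading realization. The Gaussian maximizer obtained in this way depends on the realization. Appendix~H of \cite{ZD} then averages over the phases as though its covariance matrix were fixed.
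\end{remark}

\begin{remark}[Other readings of the model]
Our upper bound uses only $\E\|X_k\|^2\le n$, and our codes satisfy \eqref{eq:power}. So Theorem~\ref{thm:main} holds under block power constraints as well.

Requiring mutually independent i.i.d.\ inputs does not save the formula either. This follows from a perturbation in the spirit of \cite{AZ,Liu}. Assume the hypotheses of (iii). Let $\phi_t$ be the $\CN(0,t)$ density, fix $0<2\tau<\min\{a,b\}$, and put $\psi_t=\phi_t-2\phi_{t-\tau}+\phi_{t-2\tau}$. Then $\psi_t/\phi_t$ is bounded, and $\psi_t$ has zero mass and zero second moment. For small $\epsilon>0$, take independent scalar inputs with
\[
\sqrt a\,X_1\sim\phi_a-\epsilon\psi_a,\qquad \sqrt b\,X_3\sim\phi_b+\epsilon\psi_b,\qquad X_2\sim\phi_1.
\]
They are circularly symmetric and have unit power. Since $\phi_a*\psi_b=\psi_a*\phi_b$, the density of $Y_1$ given $H$ is $\phi_{1+a+b+c}\cdot(1+O(\epsilon^2))$, uniformly on $\mathbb C$. Its entropy falls short of the Gaussian value by a relative entropy, which the $\chi^2$ bound shows to be $O(\epsilon^4)$. Hence $I(X_1,X_3;Y_1|H)$ decreases by $O(\epsilon^4)$. Likewise the rate to the relay decreases by $O(\epsilon^2)$, which the slack in \eqref{eq:relay} absorbs.

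On the other hand, the density of $\sqrt g\,X_3+Z_2$ differs from $\phi_{1+g}$ by $\epsilon$ times a fixed nonzero function. By Pinsker's inequality, its entropy deficit $\delta$ is at least a positive multiple of $\epsilon^2$. The entropy power inequality, $2^{h(U+V)}\ge2^{h(U)}+2^{h(V)}$ for independent complex scalars, gives $I(X_2;Y_2|H)\ge\Cf\big(2^\delta d/(1+g)\big)$. For small $\epsilon$ this gain exceeds the loss, and Lemma~\ref{lem:df} with $L=1$ yields a sum-rate above $R_0$.
\end{remark}

\begin{remark}[Sharpness]
Let $c=0$ and $(\beta_1,\beta_2)=(1,0)$, so that \eqref{eq:WI} becomes $b\ge(1+2a)g$. Let $s$ be large enough that the relay term in \eqref{eq:ach} is inactive.

First fix $a,b,d>0$ and let $g\to0$. Then $\Delta(\kappa)\sim\frac abg^2\log e$. Take $Q=(\frac{a+b}a,0)$ with probability $\frac a{a+b}$, and $Q=(0,\frac{a+b}b)$ otherwise. Then $R_1$ is unchanged, and $P_3$ has mean $1$ and variance $a/b$. Taylor expansion of $R_2$ gives
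\[
\liminf_{g\to0}\frac{\Csum-R_0}{\Delta(\kappa)}\ge\frac12\Big(1-\frac1{(1+d)^2}\Big).
\]
So the gap is exactly of order $g^2$.

Next let $b=(1+2a)g$. Take $Q=(4,0)$ with probability $\frac14$, and $Q=(0,1)$ otherwise. Then
\[
\Csum-R_0\ge\tfrac14\Cf(4a)+\tfrac34\Cf(b)-\Cf(a+b)+\tfrac14\Big(\Cf(d)-\Cf\Big(\frac d{1+g}\Big)\Big).
\]
As $d\to\infty$ and then $g\to\infty$, the right side tends to $\frac14\log\frac{1+4a}{1+2a}$, which approaches $\frac14$ for large $a$. So $\log\frac32$ in Theorem~\ref{thm:main} cannot be replaced by a constant below $\frac14$.
\end{remark}

\section{Asymptotic SNR Analysis: The GDoF in the WI Regime}
\label{sec:gdof}
Fix $\alpha,\beta,\gamma,\lambda\ge0$. As in \cite{ZD}, let
\[
a=d=\SNR,\quad c=\SNR^\alpha,\quad g=\SNR^\lambda,\quad b=\SNR^\beta,\quad s=\SNR^\gamma,
\]
and define $\mathrm{GDoF}=\lim_{\SNR\to\infty}\Csum/\log\SNR$.

\begin{theorem}
\label{thm:gdof}
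If $\alpha+\lambda\le1$ and $1+\lambda\le\beta\le\gamma+\alpha$, then
\[
\mathrm{GDoF}=1+\beta-\alpha-\lambda.
\]
It is achieved by mutually independent inputs $X_k\sim\CN(0,P_k)$ with any fixed powers $P_k\in(0,1]$.
\end{theorem}

\begin{remark}
Theorem 3 of \cite{ZD} is the special case $\lambda=\alpha\le\frac12$ and $1+2\alpha<\beta\le\gamma+\alpha$.
\end{remark}

\begin{proof}
For the upper bound, apply Theorem~\ref{thm:ub} with $x=y=0$, $u=g/b$ and $v=c/d$. This choice corresponds to the genie of \cite{ETW}. Since $\sigma_1^2\le1+c+1/u$,
\[
\Csum\le\Cf\Big(\frac{ag}b\Big)+\Cf\Big(c+\frac bg\Big)+\Cf\Big(g+\frac d{1+c}\Big).
\]
Divided by $\log\SNR$, the three terms tend to $0$, to $\max\{\alpha,\beta-\lambda\}=\beta-\lambda$, and to $\max\{\lambda,1-\alpha\}=1-\alpha$.

For the lower bound, Lemma~\ref{lem:df} with $L=1$ and the stated inputs gives
\[
\Csum\ge\min\Big\{\Cf(sP_1),\ \Cf\Big(\frac{aP_1+bP_3}{1+cP_2}\Big)\Big\}+\Cf\Big(\frac{dP_2}{1+gP_3}\Big).
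\]
Divided by $\log\SNR$, the right side tends to $\min\{\gamma,\beta-\alpha\}+1-\lambda=1+\beta-\alpha-\lambda$.
\end{proof}

\section{Conclusions}
\label{sec:concl}
The sum-rate formula of \cite{ZD} is not the capacity in general. The source and the relay can trade power at no cost to their own receiver, and the other receiver benefits from the fluctuation. Under the original hypotheses the formula is accurate to within $\Delta(\kappa)<0.585$ bits, and the same converse gives the GDoF. The finding of \cite{ZD} that a relay can increase the sum-rate capacity is unaffected, since it needs only a lower bound for the channel with the relay. The exact value of $\Csum$ for $adg>0$ remains open. We have also not decided whether $\Csum=R_0$ can hold for $adg>0$ when \eqref{eq:relay} is an equality.

\appendices
\section{Proof of Lemma \ref{lem:df}}

\paragraph{Reduction to bounded inputs}
Replace $X_k$ by $(1-1/K)X_k\mathbf 1\{\|X_k\|\le K\}$ and let $K\to\infty$. Mutual information is lower semicontinuous under weak convergence, so the two destination terms lose nothing in the limit. For the relay term, conditioning on the original $X_3$ instead of its truncation can only decrease it. Lower semicontinuity for each value of $X_3$ and Fatou's lemma then give the same conclusion.

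We may therefore assume that $\|X_k\|\le K$, that every entry has second moment at most $1-2\eta$ for some $\eta>0$, and that the rate bounds are strict for each positive rate. Suppose first that $R_1,R_2>0$. In particular $s>0$.

\paragraph{Code construction}
Treat $L$ channel uses as one letter, and use $B$ blocks of $N$ letters. For each block draw a fresh codebook with indices $m,m'\le2^{NLR_1}$ and $w\le2^{NLR_2}$. The words $x_3(m)$ and $x_2(w)$ are independent, with i.i.d.\ letters distributed as $X_3$ and $X_2$. Given these, the words $x_1(m'|m)$ are drawn independently, letter by letter, from the law of $X_1$ given that $X_3$ equals the corresponding letter of $x_3(m)$.

\paragraph{Encoding}
The messages are $(m_1,\dots,m_B)$ and $(w_1,\dots,w_B)$, and we set $m_{B+1}=1$. In a preamble, Tx$_1$ conveys $m_1$ to the relay with a code over $\{-1,1\}$ while the other nodes are silent. Since $s>0$, a length $O(N)$, independent of $B$, suffices. In block $t$, Tx$_1$ sends $x_1(m_{t+1}|m_t)$, Tx$_2$ sends $x_2(w_t)$, and the relay sends $x_3(\hat m_t)$, where $\hat m_t$ is its estimate of $m_t$.

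\paragraph{Decoding}
Each decoder uses joint typicality and regards its known fading coefficients as part of its output. From block $t$, the relay decodes $m_{t+1}$ given $m_t$, and Rx$_2$ decodes $w_t$. Rx$_1$ works backward, decoding $m_t$ from block $t$ given $m_{t+1}$.

To bound the probability of a first error, replace all earlier estimates by the true indices. Over the ensemble, the transmitted letters are then i.i.d.\ with the prescribed joint law. At Rx$_1$, the pair of words for a wrong $m_t$ is independent of the output. At Rx$_2$, so is the word for a wrong $w_t$. At the relay, the word for a wrong $m_{t+1}$ is conditionally independent of the output given $x_3(m_t)$. The three rate bounds are thus the usual packing conditions, and the ensemble probability of any error, including at the relay, tends to $0$ as $N\to\infty$.

\paragraph{The per-symbol constraint}
Fix a node and an instant after the preamble, and suppose for now that the relay uses the true $m_t$. The power at that instant, averaged over the messages, is a function of the codebook. It is an average of at least $M=2^{NL\min\{R_1,R_2\}}$ i.i.d.\ variables in $[0,K^2]$ with mean at most $1-2\eta$. (For Tx$_1$, average over $m_{t+1}$ first; the results are independent for different values of $m_t$.) By Chebyshev's inequality, the probability that any of these $3NLB$ powers exceeds $1-\eta$ is at most $3NLBK^4/(\eta^2M)$, which tends to $0$.

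Hence there are deterministic codebooks for which all these powers are at most $1-\eta$ and the probability $p_N$ of any error tends to $0$. Errors at the relay raise its power by at most $K^2p_N$, so \eqref{eq:power} holds for large $N$. Letting $B\to\infty$ removes the rate loss due to the preamble, and other blocklengths are reached by padding with zeros.

If one rate is zero, the nodes serving that message stay silent. The other destination adds their words, with all indices equal to $1$, to its own observation, and the analysis of the remaining message is unchanged. \hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{ZD} D. Zahavi and R. Dabora, ``On cooperation and interference in the weak interference regime (full version with detailed proofs),'' arXiv:1701.08337, 2017. Theorem, lemma and appendix numbers refer to this version.
\bibitem{ETW} R. H. Etkin, D. N. C. Tse, and H. Wang, ``Gaussian interference channel capacity to within one bit,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~12, 2008.
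\bibitem{SKC} X. Shang, G. Kramer, and B. Chen, ``A new outer bound and the noisy-interference sum-rate capacity for Gaussian interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~2, 2009; arXiv:0712.1987.
\bibitem{AV} V. S. Annapureddy and V. V. Veeravalli, ``Gaussian interference networks: Sum capacity in the low-interference regime and new outer bounds on the capacity region,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~7, 2009.
\bibitem{MK} A. S. Motahari and A. K. Khandani, ``Capacity bounds for the Gaussian interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~2, 2009.
\bibitem{CS} A. Chaaban and A. Sezgin, ``Sub-optimality of treating interference as noise in the cellular uplink,'' arXiv:1105.5072, 2011.
\bibitem{GCDS} S. Gherekhloo, A. Chaaban, C. Di, and A. Sezgin, ``(Sub-)optimality of treating interference as noise in the cellular uplink with weak interference,'' arXiv:1401.8265, 2014.
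\bibitem{AZ} E. Abbe and L. Zheng, ``A coordinate system for Gaussian networks,'' arXiv:1002.2271, 2010.
\bibitem{Liu} J. Liu, ``Stability of the Gaussian stationary point in the Han-Kobayashi region for Z-interference channels,'' arXiv:2209.00163, 2022.
\bibitem{LV} T. Liu and P. Viswanath, ``An extremal inequality motivated by multiterminal information-theoretic problems,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~5, 2007.
\bibitem{KM} I. Kontoyiannis and M. Madiman, ``Sumset and inverse sumset inequalities for differential entropy and mutual information,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, 2014.
\bibitem{PW} Y. Polyanskiy and Y. Wu, ``Wasserstein continuity of entropy and outer bounds for interference channels,'' arXiv:1504.04419, 2015.
\bibitem{CEG} T. M. Cover and A. El Gamal, ``Capacity theorems for the relay channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, no.~5, 1979.
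\end{thebibliography}

\end{document}
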